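\documentclass[12pt]{article}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the Croot--Hart theorem on sums and products in $\C[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

For a finite subset $S$ of a commutative ring, write
$$
S.S\ :=\ \{st\ :\ s,t \in S\},\qquad S+S\ :=\ \{s+t\ :\ s,t \in S\},
$$
and let $S^k$ and $kS$ be the sets of all products and of all sums of $k$
elements of $S$. Erd\H os and Szemer\'edi \cite{es} asked whether one of
$S.S$ and $S+S$ must have size $|S|^{2-o(1)}$. Over $\R$ the answer is no,
by recent work of Bloom, Sawin, Schildkraut and Zhelezov \cite{bssz}. It is
nevertheless true that very few products force many sums. For integers this
goes back to Chang \cite{chang} and Bourgain and Chang \cite{bc}. For monic
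polynomials, Croot and Hart \cite{ch} proved a sharp form: there is an
absolute constant $c>0$ such that $|S.S| < |S|^{1+c}$ implies
$|S+S| \gg |S|^2$ for all large $S$.
\bigskip

We give a short proof of their theorem, in the following explicit form.

\begin{theorem} \label{main}
Let $S \subseteq \C[x]$ consist of $n$ monic polynomials, and suppose that
$|S.S| \leq Kn$. Then
$$
|S+S|\ \geq\ \frac{n(n+1)}{2} - 36K^{1590}n.
$$
In particular, if $|S.S| < n^{1+1/1600}$, then $|S+S| = (1/2+o(1))n^2$ as
$n \to \infty$.
\end{theorem}

\noindent {\bf Remark 1.} The proof has two steps. First, $S$ meets few
cosets of the group of $M$th powers. Second, once the cosets of the $s_i$
are prescribed, the equation $s_1+s_2=s_3+s_4$ has at most $36$ non-trivial
solutions up to scaling.

The idea of passing to $M$th powers and expanding a $4 \times 4$ determinant
into a $24$-term Fermat equation is Croot and Hart's. They reach the $M$th
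powers by repeated pigeonholing, prove that the $3 \times 3$ minors of a
specially chosen matrix are non-zero, and then rule out every way in which
the $24$ terms could cancel in pairs. Here a three-line count replaces the
pigeonholing. We then follow the cancellation of just {\it one} term of the
determinant and induct on the length of the equation, so that no minors or
case analysis are needed.
\bigskip

\noindent {\bf Remark 2.} The other known route to the Croot--Hart theorem
is to evaluate at a generic point and use results for subsets of $\C$. It
was developed by Chang \cite{chang2} and Mudgal \cite{mudgal}, and the bound
$|S+S| \gg n^2$ follows from a theorem of Harrison, Mudgal and Schmidt
\cite[Theorem 2.6]{hms}. That route is much more general than ours, but it
rests on two deep results: the weak polynomial Freiman--Ruzsa theorem of
Gowers, Green, Manners and Tao \cite{ggmt}, and the bound of Evertse,
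Schlickewei and Schmidt \cite{ess} for unit equations. We use neither.
\bigskip

The first step of the proof also gives the other unconditional sum-product
theorem of \cite{ch}, a polynomial analogue of the theorem of Bourgain and
Chang.

\begin{theorem} \label{many}
There is a function $f(c,k,\ell)$, defined for real $c \geq 1$ and integers
$k,\ell \geq 1$ and tending to $0$ as $\ell \to \infty$ for fixed $c$ and
$k$, with the following property. If $n$ is large in terms of $c,k,\ell$,
and $S \subseteq \C[x]$ consists of $n$ pairwise non-proportional
polynomials, then
$$
|S^\ell|\ <\ n^c\ \ \Longrightarrow\ \ |kS|\ >\ n^{k-f(c,k,\ell)}.
$$
\end{theorem}

Our algebraic input is a classical many-term Fermat theorem, whose short
proof is included in Section \ref{fermat_section}.

\begin{theorem} \label{fermat}
Let $k \geq 2$ and $M > k(k-2)$ be integers. If $f_1,\ldots,f_k \in \C[x]$
are non-zero and pairwise non-proportional, then $f_1^M,\ldots,f_k^M$ are
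linearly independent over $\C$.
\end{theorem}

\noindent {\bf Remark.} The bound $k(k-2)$ is due to Green \cite{green}; see
also Newman and Slater \cite{ns}. We prove it by the Wronskian method of
Voloch \cite{voloch} and Brownawell and Masser \cite{bm}, which makes the
iteration on common factors in \cite{ch} unnecessary.
\bigskip

The only result that we quote without proof is the Pl\"unnecke--Ruzsa
inequality, which is also used in \cite{ch}. Petridis \cite{petridis} gives
a short elementary proof.

\begin{theorem} \label{pr}
If $S$ is a finite subset of a multiplicative abelian group and
$|S.S| \leq K|S|$, then $|S^k| \leq K^k|S|$ for every $k \geq 1$.
\end{theorem}

\section{Proof of Theorem \ref{main}} \label{main_section}

Let $G$ be the multiplicative group of quotients of monic polynomials. Its
only constant element is $1$, so it is torsion-free. For an integer
$M \geq 1$, put
$$
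H\ :=\ \{g^M\ :\ g \in G\}.
$$
Distinct elements of $G$, written over a common monic denominator, have
distinct monic numerators. Theorem \ref{fermat} therefore gives the
following.
\begin{quote}
$(*)$\ \ If $k \geq 2$ and $M > k(k-2)$, then any $k$ or fewer distinct
elements of one coset of $H$ in $G$ are linearly independent over $\C$.
\end{quote}

\subsection{A lemma about cosets}

\begin{lemma} \label{cosets}
Let $S,T \subseteq G$ be finite, and suppose that $S$ meets exactly $m$
cosets of $H$. Then $m|T| \leq |S.T^M|$.
\end{lemma}

\noindent {\bf Proof of the lemma.} Take $r_1,\ldots,r_m \in S$ in different
cosets. The $m|T|$ elements $r_it^M$, with $t \in T$, lie in $S.T^M$. They
are distinct: the coset of $r_it^M$ determines $i$, and $t^M$ then
determines $t$, because $G$ is torsion-free.
\hfill $\blacksquare$
\bigskip

\noindent {\bf Remark.} The same principle, that a subset of $\Z^d$ with
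small doubling occupies few residue classes, is used modulo $2$ by Manners
\cite{manners} and by Green, Manners and Tao \cite{gmt}.

\subsection{A lemma about linear equations}

For the rest of this section take $M = 529 = 24 \cdot 22+1$, so that $(*)$
holds with $k=24$. Given $a_1,\ldots,a_k \in \C(x)$, consider the equation
\begin{equation} \label{linear}
a_1h_1 + \cdots + a_kh_k\ =\ 0,\qquad h_1,\ldots,h_k \in H.
\end{equation}
Call a solution {\it non-degenerate} if no non-empty proper subsum of the
left side vanishes. Call two solutions {\it equivalent} if one is the other
multiplied by an element of $H$.

\begin{lemma} \label{solutions}
For $k=2,3,4$, equation (\ref{linear}) has at most $N_k$ pairwise
inequivalent non-degenerate solutions, where $N_2=1$, $N_3=3$ and $N_4=36$.
\end{lemma}

\noindent {\bf Proof of the lemma.} Let $X$ be a finite non-empty set of
pairwise inequivalent non-degenerate solutions. Non-degeneracy forces every
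$a_i$ to be non-zero. If $k=2$, the equation determines $h_1/h_2$, so
$|X|=1$. Now let $k$ be $3$ or $4$, and assume the result for $k-1$.

We first observe that
\begin{equation} \label{fibre}
|\{(h_1,\ldots,h_k) \in X\ :\ h_j = \lambda h_i\}|\ \leq\ N_{k-1}
\qquad (i \neq j,\ \lambda \in H).
\end{equation}
Indeed, for these solutions the terms $a_ih_i$ and $a_jh_j$ merge into the
single term $(a_i+\lambda a_j)h_i$, so deleting $h_j$ gives solutions of one
fixed equation with $k-1$ terms. They are still non-degenerate, since every
proper subsum of the new equation is a proper subsum of the old one. They
are still inequivalent, since $h_j$ can be recovered as $\lambda h_i$.

Next consider the $|X|^k$ square matrices $(h_{ij})$ whose rows belong to
$X$, with repetitions allowed. Each has the non-zero vector
$(a_1,\ldots,a_k)$ in its kernel, so
$$
\sum_{\sigma} {\rm sgn}(\sigma)\, h_{1\sigma(1)} \cdots h_{k\sigma(k)}\ =\ 0,
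$$
where $\sigma$ runs over the permutations of $\{1,\ldots,k\}$. There are at
most $24$ products here, all in $H$. By $(*)$, the signs attached to any one
value must sum to zero. In particular, for some odd $\sigma$ we have
\begin{equation} \label{match}
h_{11} \cdots h_{kk}\ =\ h_{1\sigma(1)} \cdots h_{k\sigma(k)}.
\end{equation}

Fix an odd $\sigma$, and an index $i$ with $\sigma(i) \neq i$. Once all rows
but the $i$th have been chosen, (\ref{match}) determines the ratio
$h_{i\sigma(i)}/h_{ii}$. By (\ref{fibre}), this leaves at most $N_{k-1}$
choices for the $i$th row. Summing over the $k!/2$ odd permutations, we get
$$
|X|^k\ \leq\ \frac{k!}{2}\, N_{k-1}\, |X|^{k-1}.
$$
Hence $|X| \leq (k!/2)N_{k-1} = N_k$.
\hfill $\blacksquare$
\bigskip

\noindent {\bf Remark.} Bounds of this kind for generalized Fermat equations
over function fields, and the use of a determinant of solutions to prove
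them, are due to Bombieri and Mueller \cite{bomu}.

\subsection{Conclusion of the proof of Theorem \ref{main}}

Choose $R \subseteq S$ containing one element from each coset of $H$ that
meets $S$. Lemma \ref{cosets} with $T=S$, together with Theorem \ref{pr},
gives
$$
|R|\ \leq\ |S^{530}|/n\ \leq\ K^{530}.
$$
Let $Q$ be the set of quadruples of elements of $S$ with
$$
s_1+s_2-s_3-s_4\ =\ 0,\qquad \{s_1,s_2\} \neq \{s_3,s_4\}.
$$
No non-empty proper subsum of such a relation vanishes. Single terms are
non-zero, and hence so are sums of three terms. The sums $s_1+s_2$ and
$s_3+s_4$ are non-zero because the $s_i$ are monic. Finally, if $s_1$ or
$s_2$ were equal to $s_3$ or $s_4$, the two pairs would coincide.

For $i=2,3,4$ write $s_i = r_ih_i$ with $r_i \in R$ and $h_i \in H$. Then
$(1,h_2,h_3,h_4)$ is a non-degenerate solution of (\ref{linear}) with
coefficients $(s_1,r_2,-r_3,-r_4)$. There are $n|R|^3$ choices for these
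coefficients, and distinct solutions with first entry $1$ are inequivalent.
So Lemma \ref{solutions} gives
$$
|Q|\ \leq\ 36|R|^3n\ \leq\ 36K^{1590}n.
$$

There are $n(n+1)/2$ unordered pairs of elements of $S$, allowing
repetition. A pair that shares its sum with another pair forms the first two
entries of a member of $Q$, so there are at most $|Q|$ such pairs. The
remaining pairs have distinct sums, and therefore
$$
|S+S|\ \geq\ \frac{n(n+1)}{2} - 36K^{1590}n.
$$
When $K=n^{1/1600}$ the last term is $36n^{2-1/160}$, and the second
assertion follows.
\hfill $\blacksquare$
\bigskip

\noindent {\bf Remark.} Croot and Hart also state their theorem for positive
integers, under the conjecture that for large $M$ every vanishing sum of
$24$ terms $\pm x_i^M$, with $x_i$ positive integers, cancels in pairs. The
proof above gives this too, with $G$ the group of positive rationals and
with $3(M+1)$ in place of $1590$. We used $(*)$ only to obtain
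(\ref{match}), and the conjecture gives (\ref{match}) after clearing
denominators. (For $k=3$, add four copies of the six-term relation.)

\section{Proof of Theorem \ref{many}}

Define $H$ as in Section \ref{main_section}, now with $M=4k^2$. Put $t_0=1$
and $t_{j+1}=Mt_j+1$, and let $J$ be the largest index with $t_J \leq \ell$.
For fixed $k$ we have $J \to \infty$ as $\ell \to \infty$. If $J=0$ we may
take $f=k$, since $|kS| \geq n > 1$. So assume that $J \geq 1$.

Let $U$ be the set obtained by dividing each element of $S$ by its leading
coefficient. Then $|U|=n$, and $|U^t| \leq |U^\ell| \leq |S^\ell|$ for
$1 \leq t \leq \ell$. Suppose that $U$ meets exactly $m$ cosets of $H$.
Lemma \ref{cosets}, applied to $U$ and $T=U^{t_j}$, gives
$m|U^{t_j}| \leq |U^{t_{j+1}}|$. Combining these inequalities for
$0 \leq j < J$, we find that
$$
m^Jn\ \leq\ |U^{t_J}|\ <\ n^c.
$$
Hence one coset contains more than $n^{1-(c-1)/J}$ elements of $U$. Let $S'$
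be the corresponding subset of $S$.

Since $M > 2k(2k-2)$, statement $(*)$ shows that any $2k$ or fewer distinct
elements of $S'$ are linearly independent over $\C$. Thus different
$k$-element multisets from $S'$ have different sums, and
$$
|kS|\ \geq\ |S'|^k/k!\ >\ n^{k-k(c-1)/J}/k!\ \geq\ n^{k-kc/J}
$$
as soon as $n^{k/J} \geq k!$. We may therefore take $f(c,k,\ell)=kc/J$.
\hfill $\blacksquare$

\section{Proof of Theorem \ref{fermat}} \label{fermat_section}

Recall that the Wronskian of polynomials $P_1,\ldots,P_s$ is the determinant
whose $i$th column is $P_i,P_i',\ldots,P_i^{(s-1)}$. It is non-zero when the
$P_i$ are linearly independent over $\C$. To see this, use column operations
to make the $P_i$ monic of distinct degrees $e_i$. The coefficient of
$x^{e_1+\cdots+e_s-s(s-1)/2}$ in the Wronskian is then the Vandermonde
determinant $\prod_{i<j}(e_j-e_i) \neq 0$.

Suppose that the theorem fails, and take a shortest linear relation. After
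renumbering, it reads
$$
F_1+\cdots+F_r\ =\ 0,\qquad F_i = c_if_i^M,\quad c_i \in \C \setminus \{0\},
\quad 2 \leq r \leq k,
$$
and any $r-1$ of the $F_i$ are linearly independent. Dividing
$f_1,\ldots,f_r$ by their greatest common divisor, we may assume that no
point is a root of all of them. Let $D$ be the largest of their degrees, and
let $d \leq rD$ be the sum of their degrees. As they are not proportional,
$D \geq 1$.

Let $W \neq 0$ be the Wronskian of $F_1,\ldots,F_{r-1}$. By the relation,
the Wronskian of {\it any} $r-1$ of the $F_i$ equals $\pm W$, so we are free
to choose which one to omit. Omitting one of largest degree shows that
$$
\deg W\ \leq\ M(d-D).
$$
On the other hand, the column belonging to $F_i$ is divisible by
$f_i^{M-r+2}$. Given $\alpha \in \C$, omit an $F_j$ with
$f_j(\alpha) \neq 0$. This shows that $W$ vanishes at $\alpha$ to at least
the same order as $(f_1 \cdots f_r)^{M-r+2}$. Summing over $\alpha$, we get
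$$
\deg W\ \geq\ (M-r+2)d.
$$
The two bounds together give $MD \leq (r-2)d \leq k(k-2)D$, which
contradicts $M > k(k-2)$.
\hfill $\blacksquare$

\end{document}
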